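# A short proof of well-posedness for low-dimensional and path-dependent Bessel processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ohashi, Russo and Teixeira characterised the Bessel process of dimension $\delta\in[0,1]$, and its path-dependent perturbations, as the unique non-negative solution of a strong martingale problem. We give a short proof under weaker hypotheses. Strong existence and pathwise uniqueness both follow from one logarithmic estimate, which is proved by applying Itô's formula twice. The proof needs no weak solutions, change of measure, tightness, Yamada–Watanabe theorem, moment bounds or stochastic Gronwall lemma. Well-posedness of the classical squared Bessel equation is not assumed.

## 1. The theorem

Fix $T>0$ and $\delta\ge0$. Let $W$ be a Brownian motion on an arbitrary filtered probability space satisfying the usual conditions. Solutions are continuous adapted processes on $[0,T]$. A solution is *strong* if it is adapted to the augmented filtration of $W$. For a path $\eta$, write $\eta^*_t=\sup_{s\le t}|\eta_s|$.

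Let $\Gamma:[0,T]\times C([0,T])\to\mathbb R$ be Borel and non-anticipative, meaning that $\Gamma(t,\eta)$ depends only on $t$ and $\eta|_{[0,t]}$. The path-dependent Bessel equation is, formally,
$$dX_t=dW_t+\frac{\delta-1}{2X_t}\,dt+\Gamma(t,X)\,dt .$$
To give it a meaning, set $\mathcal D=\{f\in C^2([0,\infty)):f'(0)=0\}$ and
$$Lf(x)=\frac{f''(x)}2+\frac{\delta-1}{2}\,\frac{f'(x)}x\quad(x>0),\qquad Lf(0)=\frac\delta2 f''(0).$$
A process $X\ge0$ with $X_0=x_0$ solves the **strong martingale problem** if, for every $f\in\mathcal D$,
$$f(X_t)=f(x_0)+\int_0^t f'(X_s)\,dW_s+\int_0^t\big[Lf(X_s)+f'(X_s)\Gamma(s,X)\big]\,ds. \tag{1}$$

For non-negative paths $\eta$, put
$$B(t,\eta)=\delta+2\sqrt{\eta_t}\;\Gamma(t,\sqrt\eta\,).$$
Note that $B(t,\eta)=\delta$ whenever $\eta_t=0$. The **squared equation** is
$$S_t=s_0+\int_0^t2\sqrt{|S_s|}\,dW_s+\int_0^tB(s,|S|)\,ds. \tag{2}$$
Our only hypothesis is that, for some constant $K$, all $t$ and all non-negative continuous paths $\eta,\zeta$,
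$$|B(t,\eta)-B(t,\zeta)|\le K\,(\eta-\zeta)^*_t. \tag{H}$$

**Theorem.** *Assume (H).*

**(a)** *For every $s_0\in\mathbb R$, equation (2) has a strong solution, and pathwise uniqueness holds.*

**(b)** *If $s_0\ge0$, every solution of (2) is non-negative.*

**(c)** *For every $x_0\ge0$, the strong martingale problem has exactly one solution, up to indistinguishability. It is $X=\sqrt S$, where $S$ is the strong solution of (2) with $s_0=x_0^2$.*

*In particular, taking $\Gamma=0$, the Bessel process $\mathrm{BES}^\delta(x_0)$ is the unique non-negative solution of the strong martingale problem for $L$. No condition is imposed on the time spent at zero.*

**Relation to [ORT].** We use the numbering of the November 2022 arXiv version. Parts (a) and (b) contain Theorem 4.16 of [ORT], and part (c) contains Corollary 4.17. The case $\Gamma=0$ is their characterisation of the Bessel process (Propositions 3.6, 3.14, 3.15 and 3.24).

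Their Assumption 4.13 requires (H) with the right-hand side replaced by
$$K_0\Big(|\eta_t-\zeta_t|+\int_0^t|\eta_s-\zeta_s|\,ds\Big).$$
This implies (H) with $K=(1+T)K_0$. They also assume that $\delta\le1$, that $\Gamma$ is continuous, and that $|\Gamma(t,\eta)|\le C(1+\sqrt{\eta^*_T})$. We use none of these three assumptions.

Their test functions are defined on $\mathbb R$, and the restrictions of these to $[0,\infty)$ form exactly $\mathcal D$. (To extend $f\in\mathcal D$, reflect $f-f(0)$ evenly if $\delta>0$ and oddly if $\delta=0$.) Their further results, on extended domains and on weak solutions with non-Lipschitz drift, are neither used nor reproved here.

## 2. Previous proofs and what is new

**The original proof.** In [ORT], pathwise uniqueness and a moment bound are imported from the companion paper [ORT′]. The existence proof starts from the classical squared Bessel process, whose well-posedness is quoted. It truncates $\Gamma$, applies Girsanov's theorem, and proves tightness. It then uses Skorokhod's representation to pass to the limit in a martingale problem. Finally, a path-dependent version of the Yamada–Watanabe principle [YW] gives a strong solution. Non-negativity of all solutions is deduced from uniqueness in law. Identity (1) is obtained by expanding $f(\sqrt{S+1/n})$ and finding the limits of three integrals.

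**The most direct earlier proof.** For (a), the most direct proof I know is that of Huang and Wang [HW, Theorem 2.3]. Their theorem treats a larger class of equations and already allows drifts satisfying (H). They mollify the diffusion coefficient and show that the approximate solutions form a Cauchy sequence. This uses Yamada–Watanabe cut-off functions, two successive limits, and the stochastic Gronwall lemma of von Renesse and Scheutzow [vRS], which they quote. The limit is identified with the Burkholder–Davis–Gundy inequality. They do not treat (b) or (c).

**What is new.** The contribution is the proof. We keep the plan of Lipschitz approximation, and simplify in two places.

1. Lemma 1 replaces the cut-off functions, the two successive limits and the stochastic Gronwall lemma by one short computation with an explicit function. It requires no integrability of the solutions, and it gives existence and uniqueness together.
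2. For (c), we freeze $f''$ near the origin instead of shifting the square root. Every approximation then satisfies (1) exactly, and $Lf_n\to Lf$ uniformly. The zero set of $X$ needs no attention, and all dimensions, including $0$ and $1$, are treated at once.

**Credit for the ingredients.** The role of $\int_{0+}du/u=\infty$ is due to Yamada and Watanabe [YW]. Lyapunov functions that blow up as a regularisation parameter vanishes appear, for example, in Fang and Zhang [FZ]. Identity (5) below is the logarithmic case of an identity of Azéma and Yor [AY]. Using the positive part to obtain non-negativity is a standard device. The use of the test function $x^2$ for uniqueness in (c) is from [ORT].

**Tools.** Write u.c.p. for uniform convergence on $[0,T]$ in probability. The space of continuous adapted processes is complete for this convergence. Besides Itô's formula and Fatou's lemma, we use two textbook facts.

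- **(F1) Itô's existence theorem** [RY, Theorem IX.2.1]. Let $\sigma,b$ be Borel non-anticipative functionals that are Lipschitz in the supremum norm, uniformly in time, and bounded at the zero path. Then $dY=\sigma(t,Y)\,dW+b(t,Y)\,dt$ has a strong solution from every starting point.
- **(F2) Continuity of the integral** [KS, Proposition 3.2.26]. If $\int_0^T|H^n_s-H_s|^2ds\to0$ in probability, then $\int_0^\cdot H^n\,dW\to\int_0^\cdot H\,dW$ u.c.p.

## 3. The estimate

For $\varepsilon>0$, define
$$\varphi_\varepsilon(z)=1+\int_0^{|z|}\log\Big(1+\frac u\varepsilon\Big)\,du .$$
This function is even, $C^2$ and at least $1$, and $\varphi_\varepsilon''(z)=1/(|z|+\varepsilon)$. On $[0,\infty)$ its derivative is increasing and concave, and vanishes at $0$. Integrating $\varphi_\varepsilon'(u)\ge (u/r)\,\varphi_\varepsilon'(r)$ over $[0,r]$ gives
$$r\,\varphi_\varepsilon'(r)\le2\varphi_\varepsilon(r)\qquad(r\ge0). \tag{3}$$
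For each $r>0$, we have $\varphi_\varepsilon(r)\to\infty$ as $\varepsilon\downarrow0$.

**Lemma 1.** *Let $Z_t=\int_0^ta_s\,dW_s+\int_0^tb_s\,ds$ be an Itô process with*
$$a_t^2\le4(|Z_t|+\varepsilon),\qquad |b_t|\le KZ_t^*. \tag{4}$$
*Then, with $c=2K+2$, for every $r>0$,*
$$\mathbb P(Z_T^*\ge r)\le\frac{1+cT}{\log\varphi_\varepsilon(r)}.$$
*The right-hand side tends to $0$ as $\varepsilon\downarrow0$.*

*Proof.* Put $U=\varphi_\varepsilon(Z)$, so that $U_0=1$ and $U^*=\varphi_\varepsilon(Z^*)\ge1$. By Itô's formula, $dU=\varphi_\varepsilon'(Z)\,a\,dW+\beta\,dt$. By (4) and (3),
$$\beta=\varphi_\varepsilon'(Z)\,b+\tfrac12\varphi_\varepsilon''(Z)\,a^2\le KZ^*\varphi_\varepsilon'(Z^*)+2\le c\,U^*.$$
The process $U^*$ is continuous and non-decreasing, and it grows only when $U=U^*$. Hence
$$d\Big(\log U^*+\frac U{U^*}\Big)=\frac{dU}{U^*}+\frac{U^*-U}{(U^*)^2}\,dU^*=\frac{dU}{U^*}. \tag{5}$$
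Integrate (5), use $\beta/U^*\le c$, and drop the positive term $U/U^*$. For $t\le T$ this gives
$$0\le\log U_t^*\le1+cT+N_t,\qquad N_t=\int_0^t\frac{\varphi_\varepsilon'(Z_s)\,a_s}{U_s^*}\,dW_s .$$
So the local martingale $N$ is bounded below by a constant, and Fatou's lemma gives $\mathbb EN_T\le0$. Therefore $\mathbb E\log\varphi_\varepsilon(Z_T^*)\le1+cT$. Markov's inequality finishes the proof. ∎

## 4. Proof of (a) and (b)

Let $h(y)$ be either $|y|$ or $y^+$. In both cases $h$ is non-negative and $1$-Lipschitz. For $\varepsilon\ge0$, consider
$$S_t=s_0+\int_0^t2\sqrt{h(S_s)+\varepsilon}\;dW_s+\int_0^tB(s,h(S))\,ds. \tag{$E_\varepsilon$}$$
Equation (2) is $(E_0)$ with $h(y)=|y|$.

Suppose that $S$ and $S'$ solve $(E_{\varepsilon_1})$ and $(E_{\varepsilon_2})$ for the same $h$, with $\varepsilon_1,\varepsilon_2\in[0,\varepsilon]$. Then **their difference $Z=S-S'$ satisfies (4)**. The bound on $a$ follows from $(\sqrt u-\sqrt v)^2\le|u-v|$, and the bound on $b$ follows from (H).

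**Uniqueness.** The difference of two solutions of $(E_0)$ satisfies (4) for every $\varepsilon>0$. By Lemma 1, $\mathbb P(Z_T^*\ge r)=0$ for every $r>0$.

**Existence.** The coefficients of $(E_{1/n})$ are Lipschitz, and at the zero path they equal $2/\sqrt n$ and $\delta$. By (F1) there is a strong solution $S^n$. For $m\ge n$, the difference $S^m-S^n$ satisfies (4) with $\varepsilon=1/n$. By Lemma 1, $(S^n)$ is Cauchy u.c.p. Its limit $S$ is continuous and adapted to the augmented filtration of $W$.

By the same square-root inequality and (H), both integrands in $(E_{1/n})$ converge u.c.p. to the integrands in $(E_0)$ evaluated at $S$. By (F2), $S$ solves $(E_0)$. Taking $h(y)=|y|$ proves (a).

**Non-negativity.** Let $s_0\ge0$, and let $S$ solve $(E_0)$ with $h(y)=y^+$. Whenever $S_t<0$, the diffusion coefficient is $0$ and the drift is $B(t,S^+)=\delta$. Itô's formula for the $C^2$ function $(y^-)^3$, where $y^-=\max(-y,0)$, therefore gives
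$$(S_t^-)^3=-3\delta\int_0^t(S_s^-)^2\,ds\le0 .$$
Thus $S\ge0$. Then $S^+=|S|$, so $S$ also solves (2). By (a), it is the only solution of (2). This proves (b). ∎

## 5. Proof of (c)

Part (c) follows at once from (a), (b) and the next lemma.

**Lemma 2.** *A continuous adapted process $X\ge0$ with $X_0=x_0$ satisfies (1) for all $f\in\mathcal D$ if and only if $S=X^2$ solves (2) with $s_0=x_0^2$.*

*Proof.* Taking $\eta=X^2$ and $\zeta=0$ in (H) shows that $X_s\Gamma(s,X)$ is bounded along each path. Every $f\in\mathcal D$ satisfies $f'(x)=O(x)$ near $0$, so all the integrals in (1) exist.

For $f(x)=x^2$ we have $Lf=\delta$, and (1) is exactly (2). This proves the "only if" part.

Conversely, let $S=X^2$ solve (2). First suppose that $f(x)=g(x^2)$ with $g\in C^2(\mathbb R)$. For all $x\ge0$,
$$f'(x)=2x\,g'(x^2),\qquad Lf(x)=\delta\,g'(x^2)+2x^2g''(x^2).$$
So (1) is Itô's formula for $g(S)$.

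Now let $f\in\mathcal D$ be arbitrary. Define $f_n\in\mathcal D$ by
$$f_n(0)=f(0),\qquad f_n'(0)=0,\qquad f_n''(x)=f''\big(\max(x,1/n)\big).$$
The function $y\mapsto f_n(\sqrt y)$ is $C^2$ on $(0,\infty)$ and affine on $[0,n^{-2}]$. It therefore extends to a $C^2$ function on $\mathbb R$, and (1) holds for $f_n$.

Since $f''$ is continuous at $0$, we have $e_n:=\sup_{x\ge0}|f_n''(x)-f''(x)|\to0$. By integration and the definition of $L$, for all $x\ge0$,
$$|f_n'(x)-f'(x)|\le e_nx,\qquad |f_n(x)-f(x)|\le e_nx^2,\qquad |Lf_n(x)-Lf(x)|\le(1+\delta)\,e_n .$$
Hence the left-hand side and both integrands in (1) for $f_n$ converge to those for $f$, uniformly in time along each path. By (F2), (1) holds for $f$. ∎

This completes the proof of the Theorem.
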